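\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof for the quadratic derivative NLS]
{A short proof of global well-posedness of the quadratic derivative
nonlinear Schr\"odinger equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

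\keywords{quadratic derivative NLS; Cole-Hopf transformation;
unconditional uniqueness; Banach algebra}
\subjclass[2020]{35Q55}

\begin{abstract}
Chung, Guo, Kwon, and Oh showed that the quadratic derivative nonlinear
Schr\"odinger equation on the circle is unconditionally globally well-posed
for small mean-zero data in $L^2(\T)$ and in a range of Fourier-Lebesgue
spaces. They used infinitely many normal form reductions. We prove the whole
theorem from a chain rule and a product estimate. The chain rule shows that
the Cole-Hopf transformation linearizes the equation for every distributional
solution in $C_tL^2_x$, so that each such solution is given by an explicit
formula. The formula also gives uniqueness for large data, and a Lipschitz
bound for the small data flow that is uniform in time.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}

This note concerns the quadratic derivative nonlinear Schr\"odinger equation
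for a complex-valued function $u$ on $\R\times\T$, where $\T=\R/(2\pi\Z)$:
\begin{equation}\label{dNLS}
\begin{cases}
\dt u=i\dx^2u+\frac12\dx(u^2)\\
u|_{t=0}=\phi.
\end{cases}
\end{equation}
Each equation $i\dt u+\dx^2u=\lambda u\dx u$ with $\lambda\ne0$ takes this
form once $u$ is multiplied by a suitable constant.

Some restriction on the data is needed. Christ \cite{Christ} proved norm
inflation for \eqref{dNLS} in every $H^s$, on the line and on the circle.
Kondo-Okamoto \cite{KO1} showed that some data in $H^s(\T)$, $s>\frac52$,
admit no solution in $C_tH^s_x$; see also \cite{KO2}. On the line, Ozawa
\cite{Ozawa98} and Akase \cite{Akase} used gauge transformations to obtain
local well-posedness for $H^s$-data with bounded primitive, for $s\ge1$ and
$s\ge0$ respectively. The equation in \cite{Akase} is more general than
\eqref{dNLS}. The gauge transformation is justified there for $s>\frac12$,
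and for $s\le\frac12$ the flow is obtained by continuous extension. On the
circle, Chung-Guo-Kwon-Oh \cite{CGKO} proved unconditional global
well-posedness for small mean-zero data. Our aim is to give a short proof of
their theorem.

We first fix some notation. We write
$f_k=\frac1{2\pi}\int_\T fe^{-ikx}dx$, $\PP_0f=f_0$,
$\Z_0=\Z\setminus\{0\}$, and
\[
\J f=\sum_{k\in\Z_0}\frac{f_k}{ik}e^{ikx},\qquad
S(t)=e^{it\dx^2},\qquad \LL=\dt-i\dx^2 .
\]
The space $\F L_0^{s,p}(\T)$ consists of the mean-zero $f$ for which
\[
\|f\|_{\F L_0^{s,p}}=\big\||k|^sf_k\big\|_{\ell^p(\Z_0)}<\infty ,
\]
and $L^2_0=\F L_0^{0,2}$. The range of exponents in \cite{CGKO} is
\begin{equation}\label{range}
s>\tfrac12-\tfrac1p,\ \ 2<p<\infty\qquad\text{or}\qquad s\ge0,\ \ p=2 .
\end{equation}
In this range, $s\ge0$ and $\F L_0^{s,p}\hookrightarrow L^2$ by H\"older's
inequality. The letter $I$ always denotes an interval containing $0$, with
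nonempty interior $I^\circ$. A \emph{solution on $I$} is any $u\in C(I;L^2)$
with $u(0)=\phi$ that satisfies $\LL u=\frac12\dx(u^2)$ in the sense of
distributions on $I^\circ\times\T$. For $k\in\Z_0$, set
\begin{equation}\label{Q}
\Q_k[u](t)=e^{ik^2t-\frac i4\int_0^t\PP_0[u^2(t')]dt'}
\sum_{n=1}^\infty\frac{(-1)^nk}{2^{n-1}n!}
\sum_{\substack{k_1+\dots+k_n=k\\ k_j\in\Z_0}}\,
\prod_{j=1}^n\frac{u_{k_j}(t)}{k_j}.
\end{equation}
The series converges absolutely, since $\sum_{k\ne0}|u_k/k|<\infty$. These
are the quantities of \cite[Remark 2.4]{CGKO}, written in terms of $u$
instead of $S(-t)u$.

\begin{theorem}[small data global well-posedness]\label{THM:main}
Assume \eqref{range}. There are $\delta_0,C>0$, depending only on $(s,p)$,
such that the following holds for all $\phi\in\F L_0^{s,p}(\T)$ with
$\|\phi\|_{\F L_0^{s,p}}\le\delta_0$.
\begin{itemize}
\item[(a)] The problem \eqref{dNLS} has a solution
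$u\in C(\R;\F L_0^{s,p}(\T))$.

\item[(b)] On each interval $I$, it is the only solution in $C(I;L^2(\T))$.
In particular, it is the only solution in $C(\R;\F L_0^{s,p}(\T))$.

\item[(c)] If $\wt u$ is the solution for another such datum $\wt\phi$, then
\[
\sup_{t\in\R}\|u(t)-\wt u(t)\|_{\F L_0^{s,p}}
\le C\|\phi-\wt\phi\|_{\F L_0^{s,p}} .
\]

\item[(d)] For each $k\in\Z_0$, the quantity $\Q_k[u](t)$ does not depend
on $t$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{CGKO}, with continuous dependence in a stronger
form: the difference estimate proved there grows exponentially in time.

The only earlier proof that we know is the one in \cite{CGKO}. It uses the
Cole-Hopf transformation \cite{Cole,Hopf} for smooth solutions. To reach
rough solutions and to prove their uniqueness, it derives a second equation
by an infinite iteration of normal form reductions and solves that equation
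by contraction. It then needs persistence of regularity, a separate argument
for continuity in time, and a limit of smooth solutions over successive time
intervals. We replace these steps by two elementary ingredients.

\smallskip\noindent
{\bf (i) A chain rule.}
The primitive of a mean-zero solution belongs to $C_tH^1_x$, and $\LL$ maps
it into $C_tL^1_x$. This is enough for the classical formula for
$\LL(G(f))$ to hold. With $G=\exp$, we find that every solution is given by
\begin{equation}\label{formula}
u=2i\,\frac{\dx W}{W},\qquad\text{where}\quad W(t)=S(t)e^{-\frac i2\J\phi}.
\end{equation}
With $G=\log$, we find that \eqref{formula} defines a solution as long as
$W$ has no zero.

\smallskip\noindent
{\bf (ii) A Banach algebra.}
The functions whose derivative lies in $\F L_0^{s,p}$ form a Banach algebra,
on which $S(t)$ is an isometry. For small data, \eqref{formula} reads
$u(t)=2i\dx\log\big(S(t)\exp(-\frac i2\J\phi)\big)$, and each map in this
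composition is Lipschitz.

\smallskip

Several of the ideas are due to others. For smooth solutions, the identities
\eqref{formula} and \eqref{gauge} are in \cite[Section 3]{CGKO}. So are the
use of the $\ell^1$-norm of the Fourier coefficients to keep $W$ away from
zero, and the identification of $\Q_k$ with a Fourier coefficient. Ozawa
\cite{Ozawa95} had earlier applied the Cole-Hopf transformation to quadratic
Schr\"odinger equations on Euclidean space. Proving a chain rule by
regularization is standard, as is the product estimate, a multilinear form
of which is \cite[Lemma 2.7]{CGKO}. Our contribution is the observation that
the transformation is valid in both directions in the whole class
$C_tL^2_x$, so that no normal form is needed. No result of the cited papers
is used in the proofs.

Sections \ref{SEC:CH} and \ref{SEC:alg} treat (i) and (ii), and
Section \ref{SEC:proof} deduces Theorem \ref{THM:main}.
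Appendix \ref{SEC:app}, which is not needed for the theorem, describes the
case $p=\infty$.

\section{Cole-Hopf transformation for rough solutions}\label{SEC:CH}

Let $f,g\in C(I;H^{-2})$. Testing against the functions $\chi(t)e^{-ikx}$
shows that $\LL f=g$ in distributions if and only if
\begin{equation}\label{modes}
f_k\in C^1(I)\quad\text{and}\quad \dt f_k+ik^2f_k=g_k
\qquad\text{for all }k\in\Z .
\end{equation}
In particular, $\LL f=0$ if and only if $f(t)=S(t)f(0)$. Since
$L^1\hookrightarrow H^{-1}$, the criterion applies to \eqref{dNLS}, and its
case $k=0$ shows that the mean of a solution is constant.

\begin{lemma}[chain rule]\label{LEM:chain}
Let $f\in C(I;H^1)$ satisfy $\LL f=g\in C(I;L^1)$, and let $G$ be
holomorphic on an open set $\Omega\subset\CC$. Then
\begin{equation}\label{chain}
\LL\big(G(f)\big)=G'(f)\,g-i\,G''(f)(\dx f)^2
\end{equation}
in distributions on the open set
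$U=\{(t,x)\in I^\circ\times\T: f(t,x)\in\Omega\}$.
\end{lemma}

\begin{proof}
Let $f^{(N)}$ and $g^{(N)}$ be the Fej\'er means of $f$ and $g$ in $x$. By
\eqref{modes}, $f^{(N)}$ is a trigonometric polynomial with $C^1$
coefficients, and $\LL f^{(N)}=g^{(N)}$ pointwise. The Fej\'er operators
converge to the identity uniformly on compact subsets of $H^1$ and of $L^1$.
Hence $f^{(N)}(t)\to f(t)$ in $H^1\hookrightarrow C(\T)$ and
$g^{(N)}(t)\to g(t)$ in $L^1$, locally uniformly in $t$.

Fix an open set $V$ with compact closure in $U$. For large $N$, the set
$f^{(N)}(V)$ lies in a fixed compact subset of $\Omega$, and the classical
chain rule gives \eqref{chain} on $V$ for the pair $(f^{(N)},g^{(N)})$. As
$N\to\infty$, the functions $G(f^{(N)})$, $G'(f^{(N)})$, $G''(f^{(N)})$
converge uniformly on $V$ to $G(f)$, $G'(f)$, $G''(f)$, while
$g^{(N)}\to g$ and $(\dx f^{(N)})^2\to(\dx f)^2$ in $L^1(V)$. Both sides
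therefore converge in distributions, which gives \eqref{chain}.
\end{proof}

The next proposition requires no smallness.

\begin{proposition}\label{PROP:CH}
Let $\phi\in L_0^2(\T)$, and define $W\in C(\R;H^1)$ by
$W(t)=S(t)e^{-\frac i2\J\phi}$. Then \eqref{dNLS} has a solution
$u\in C(I;L^2)$ if and only if $W$ has no zero in $I\times\T$. In that case
the solution is unique, it equals $2i\dx W/W$, and
\begin{equation}\label{gauge}
W(t)=e^{-\frac i4\int_0^t\PP_0[u^2(t')]dt'}\,e^{-\frac i2\J u(t)},
\qquad t\in I .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a solution on $I$, and define $F\in C(I;H^1)$ by
\[
F(t)=-\frac i2\J u(t)-\frac i4\int_0^t\PP_0[u^2(t')]\,dt' .
\]
Since $u(t)$ has mean zero, $\dx F=-\frac i2u$. Applying $\J$ to the
equation gives $\LL\J u=\frac12(u^2-\PP_0[u^2])$. Hence
\[
\LL F=-\tfrac i4u^2=i(\dx F)^2\in C(I;L^1).
\]
Lemma \ref{LEM:chain} with $G=\exp$ yields $\LL(e^F)=0$, so that
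$e^{F(t)}=S(t)e^{F(0)}=W(t)$. This is \eqref{gauge}. It follows that $W$ has
no zero in $I\times\T$ and that $u=2i\dx F=2i\dx W/W$. As $W$ depends only
on $\phi$, the solution is unique.

Conversely, suppose that $W$ has no zero in $I\times\T$. Then
$u:=2i\dx W/W$ belongs to $C(I;L^2)$, and $u(0)=\phi$. Given
$(t_0,x_0)\in I^\circ\times\T$, choose a branch of the logarithm on a disc
around $W(t_0,x_0)$. Near $(t_0,x_0)$ we have $u=2i\dx\log W$, and
Lemma \ref{LEM:chain} with $f=W$, $g=0$, and $G=\log$ gives
\[
\LL(\log W)=i\,\frac{(\dx W)^2}{W^2}=-\frac i4u^2 .
\]
Applying $2i\dx$, we obtain $\LL u=\frac12\dx(u^2)$ near $(t_0,x_0)$, and
hence on all of $I^\circ\times\T$.
\end{proof}

\begin{remark}\rm
The function $W$ is continuous and $W(0)$ has no zero. Thus every
$\phi\in L^2_0(\T)$, however large, has a unique local solution, which lasts
exactly until the first zero of $W$. The explicit blowup solution of
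\cite[Theorem 1.2]{CGKO} shows that a zero can occur. Since $S(2\pi)$ is the
identity, every global mean-zero solution is $2\pi$-periodic in time.
\end{remark}

\section{A Banach algebra of primitives}\label{SEC:alg}

Assume \eqref{range}, and let $X$ be the Banach space of functions on $\T$
with norm
\[
\|f\|_X=2^s\|f_k\|_{\ell^1(\Z)}+\|\dx f\|_{\F L_0^{s,p}} .
\]
Note that $\|f\|_{L^\infty}\le\|f\|_X$. The norm depends only on the moduli
$|f_k|$, so $S(t)$ is an isometry of $X$. Since $p<\infty$, dominated
convergence shows that $t\mapsto S(t)f$ is continuous in $X$ for each
$f\in X$. By the Cauchy-Schwarz inequality and the embedding
$\F L_0^{s,p}\hookrightarrow L^2$, there is $K=K(s,p)>0$ such that
\begin{equation}\label{K}
\|\J\phi\|_X\le K\|\phi\|_{\F L_0^{s,p}} .
\end{equation}
From now on, $\log$ denotes the principal branch.

\begin{lemma}\label{LEM:alg}
For $f,g\in X$, we have $\|fg\|_X\le\|f\|_X\|g\|_X$. Moreover,
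\begin{align}
\|e^f-e^g\|_X&\le\tfrac32\|f-g\|_X
&&\text{if }\ \|f\|_X,\|g\|_X\le\tfrac13,\label{exp}\\
\|\log(1+f)-\log(1+g)\|_X&\le2\|f-g\|_X
&&\text{if }\ \|f\|_X,\|g\|_X\le\tfrac12.\label{log}
\end{align}
\end{lemma}

\begin{proof}
By convexity, $|k_1+k_2|^{s+1}\le2^s(|k_1|^{s+1}+|k_2|^{s+1})$. Young's
inequality then gives
\[
\|fg\|_X\le2^s\Big(\|f_k\|_{\ell^1}\|g_k\|_{\ell^1}
+\|\dx f\|_{\F L_0^{s,p}}\|g_k\|_{\ell^1}
+\|f_k\|_{\ell^1}\|\dx g\|_{\F L_0^{s,p}}\Big)
\le\|f\|_X\|g\|_X .
\]
If $\|f\|_X,\|g\|_X\le r$ and $n\ge1$, it follows that $\|f^n\|_X\le r^n$
and $\|f^n-g^n\|_X\le nr^{n-1}\|f-g\|_X$. So the power series of $e^f$, and
of $\log(1+f)$ when $r<1$, converge in $X$. Their Lipschitz constants on
this ball are at most $\sum_{n\ge1}nr^{n-1}/n!=e^r$ and
$\sum_{n\ge1}r^{n-1}=(1-r)^{-1}$, respectively. Finally,
$e^{1/3}<\frac32$.
\end{proof}

\section{Proof of Theorem \ref{THM:main}}\label{SEC:proof}

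Take $\delta_0=\frac2{3K}$, so that $\|\frac i2\J\phi\|_X\le\frac13$ by
\eqref{K}. Since $S(t)1=1$, the function $W$ of Proposition \ref{PROP:CH}
can be written as
\[
W=1+h,\qquad h(t)=S(t)\big(e^{-\frac i2\J\phi}-1\big).
\]
By \eqref{exp} with $g=0$ and the properties of $S(t)$, we have
$h\in C(\R;X)$ and $\|h(t)\|_X\le\frac12$ for all $t$. In particular,
$|W|\ge\frac12$ on $\R\times\T$. By Proposition \ref{PROP:CH}, on each
interval $I$ the problem \eqref{dNLS} has exactly one solution in
$C(I;L^2)$, namely
\[
u=2i\,\dx\log(1+h).
\]
By \eqref{log}, we have $\log(1+h)\in C(\R;X)$, and so
$u\in C(\R;\F L_0^{s,p})$. This proves (a) and (b).

Let $\wt h$ correspond to $\wt\phi$. Using \eqref{log}, the isometry $S(t)$,
\eqref{exp}, and \eqref{K} in turn, we obtain
\[
\|u(t)-\wt u(t)\|_{\F L_0^{s,p}}
\le4\|h(t)-\wt h(t)\|_X
=4\big\|e^{-\frac i2\J\phi}-e^{-\frac i2\J\wt\phi}\big\|_X
\le3K\|\phi-\wt\phi\|_{\F L_0^{s,p}} .
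\]
This proves (c).

The function $-\frac i2\J u$ has mean zero, and its other Fourier
coefficients are $-\frac{u_k}{2k}$. Expanding the exponential, we see that
the sum over $n$ in \eqref{Q} equals $2k\,(e^{-\frac i2\J u(t)})_k$. Hence
\eqref{gauge} gives
\[
\Q_k[u](t)=2k\,e^{ik^2t}W_k(t)=2k\,W_k(0).
\]
This proves (d). \qed

\medskip

The definition of $\Q_k[u](t)$ involves $u$ on the whole interval between
$0$ and $t$. Taking a quotient removes this dependence and gives ordinary
conservation laws.

\begin{corollary}
Let $u$ be as in Theorem \ref{THM:main}, and let
$w(t)=e^{-\frac i2\J u(t)}$. Then $w_0(t)\ne0$, and $|w_k(t)/w_0(t)|$ is
independent of $t$ for each $k\in\Z_0$.
\end{corollary}

\begin{proof}
We have $|W_0(t)|\ge1-\|h(t)\|_X\ge\frac12$. By \eqref{gauge}, $w(t)$ is a
nonzero multiple of $W(t)$. Thus $w_0(t)\neq 0$ and
$w_k(t)/w_0(t)=e^{-ik^2t}W_k(0)/W_0(0)$.
\end{proof}

\appendix

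\section{The endpoint \texorpdfstring{$p=\infty$}{p = infinity}}
\label{SEC:app}

Let $p=\infty$ and $s>\frac12$. We used $p<\infty$ only for the continuity
of $t\mapsto S(t)f$ in $X$. So for
$\|\phi\|_{\F L_0^{s,\infty}}\le\delta_0$, the same proof gives a solution
$u\in C(\R;L^2_0)$ that is bounded in $\F L_0^{s,\infty}$, is unique in
$C(I;L^2)$, and satisfies (c) and (d). We claim that
$u\in C(\R;\F L_0^{s,\infty})$ if and only if $|k|^s\phi_k\to0$ as
$|k|\to\infty$. Thus (a) holds precisely for the data in the closure of the
trigonometric polynomials.

Let $X_c=\{f\in X:|k|^{s+1}f_k\to0\}$. This is the closure of the
trigonometric polynomials in $X$, and hence a closed subalgebra. If
$f\in X_c$, then $t\mapsto S(t)f$ is continuous in $X$ by density. The
converse also holds, because
\[
\|S(\pi/k^2)f-f\|_X\ge2|k|^{s+1}|f_k|,\qquad k\in\Z_0 .
\]
If $|k|^s\phi_k\to0$, then $\J\phi$ lies in $X_c$, and so does $h(0)$. Thus
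$h\in C(\R;X)$, and the proof of (a) applies. If
$u\in C(\R;\F L_0^{s,\infty})$, then \eqref{gauge}, \eqref{K}, and the
continuity of $\exp$ on $X$ give $h\in C(\R;X)$. Hence $h(0)\in X_c$, so
$\log(1+h(0))\in X_c$. Since $\phi=2i\dx\log(1+h(0))$, we conclude that
$|k|^s\phi_k\to0$.

\begin{thebibliography}{9}

\bibitem{Akase}
K.~Akase,
\emph{Well-posedness for a nonlinear Schr\"odinger equation with quadratic
derivative nonlinearities for bounded primitive initial data},
arXiv:2312.16234.

\bibitem{Christ}
M.~Christ,
\emph{Illposedness of a Schr\"odinger equation with derivative
nonlinearity}, preprint, 2003.

\bibitem{CGKO}
J.~Chung, Z.~Guo, S.~Kwon, T.~Oh,
\emph{Normal form approach to global well-posedness of the quadratic
derivative nonlinear Schr\"odinger equation on the circle},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), no.~5, 1273--1297;
arXiv:1509.08139.

\bibitem{Cole}
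J.~D.~Cole,
\emph{On a quasi-linear parabolic equation occurring in aerodynamics},
Quart. Appl. Math. 9 (1951), 225--236.

\bibitem{Hopf}
E.~Hopf,
\emph{The partial differential equation $u_t+uu_x=\mu u_{xx}$},
Comm. Pure Appl. Math. 3 (1950), 201--230.

\bibitem{KO1}
T.~Kondo, M.~Okamoto,
\emph{Well- and ill-posedness of the Cauchy problem for semi-linear
Schr\"odinger equations on the torus}, arXiv:2501.04205.

\bibitem{KO2}
T.~Kondo, M.~Okamoto,
\emph{Norm inflation for quadratic derivative fractional nonlinear
Schr\"odinger equations}, arXiv:2601.20294.

\bibitem{Ozawa95}
T.~Ozawa,
\emph{Remarks on quadratic nonlinear Schr\"odinger equations},
Funkcial. Ekvac. 38 (1995), no.~2, 217--232.

\bibitem{Ozawa98}
T.~Ozawa,
\emph{Finite energy solutions for the Schr\"odinger equations with quadratic
nonlinearity in one space dimension},
Funkcial. Ekvac. 41 (1998), 451--468.

\end{thebibliography}

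\end{document}
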